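# A proof of the Gessel–Lin–Zeng conjecture on Jacobi–Stirling descent polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel, Lin and Zeng conjectured in 2012 that the Jacobi–Stirling descent polynomials $A_{k,i}(t)$, $0\le i\le k$, have only real zeros. Ma and Wang recently proved the cases $i\in\{1,2,3,k-2,k-1\}$. We prove the conjecture for all $k$ and $i$. We also show that the zeros are simple and that $A_{k,i}$ strictly interlaces $A_{k,i-1}$. These results extend to a two-parameter family, which yields Pólya frequency properties for the $z$-derivatives of the Jacobi–Stirling diagonals.

## 1. Introduction

The diagonals of the Jacobi–Stirling numbers of the second kind are
$$
\mathrm{JS}(n+k,n;z)=\sum_{1\le j_1\le\dots\le j_k\le n}\ \prod_{l=1}^k j_l(j_l+z).
$$
Gessel, Lin and Zeng [5, Theorem 1] showed that, for $k\ge1$ and $0\le i\le k$,
$$
\sum_{n\ge0}[z^i]\,\mathrm{JS}(n+k,n;z)\,t^n=\frac{t\,A_{k,i}(t)}{(1-t)^{3k-i+1}},
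$$
where $A_{k,i}$ is a polynomial of degree $2k-i-1$ with positive integer coefficients. As in [8], we have removed a factor $t$ from their numerator.

These polynomials count descents. For $S\subseteq[k]=\{1,\dots,k\}$, take two copies of each letter $j\in[k]$ and one barred letter $\bar j$ for each $j\in[k]\setminus S$, ordered by $\bar1<1<\bar2<2<\cdots$. A *Jacobi–Stirling permutation* is an arrangement of these letters in which, for every $j$, all entries between the two copies of $j$ exceed $j$. Let $A_{k,S}(t)$ be the descent polynomial of these permutations. Then $A_{k,i}=\sum_{|S|=i}A_{k,S}$ by [5, Theorem 2].

**Conjecture** ([5, Conjecture 15]). *For $0\le i\le k$, the polynomial $A_{k,i}(t)$ has only real zeros.*

### Previously known results

- Each $A_{k,S}$ is real-rooted by a theorem of Brenti [2, Theorem 6.6.3], as noted in [5]. This settles $i=0$ and $i=k$.
- Ma and Wang [8, Theorem 2] settled $i\in\{1,2,3,k-2,k-1\}$. In these cases they found a common interleaver for the $A_{k,S}$ with $|S|=i$, so every nonzero nonnegative combination of these polynomials is real-rooted.
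- Extending work of Egge [4], Lin and Zeng [6, Theorem 1.1] proved that for $k\ge1$ the diagonals $(\mathrm{JS}(n+k,n;z))_{n\ge0}$ and $(\mathrm{Jc}(n+k,n;z))_{n\ge0}$ are Pólya frequency sequences if and only if $-1\le z\le1$.

Here the numbers of the first kind are given by $\sum_k\mathrm{Jc}(n,k;z)u^k=\prod_{j=0}^{n-1}(u+j(j+z))$. A *Pólya frequency sequence* is one whose Toeplitz matrix has only nonnegative minors. To my knowledge, the conjecture has remained open in the range $4\le i\le k-3$.

### New results

Let $f$ and $g$ be real-rooted, with zeros $b_1\ge b_2\ge\cdots$ and $a_1\ge a_2\ge\cdots$ respectively. We say that $f$ *strictly interlaces* $g$ if $\deg g-\deg f\in\{0,1\}$ and $a_1>b_1>a_2>b_2>\cdots$.

**Theorem 1.** *For all $k\ge1$ and $0\le i\le k$, the polynomial $A_{k,i}(t)$ has $2k-i-1$ distinct negative zeros. Moreover, $A_{k,i}$ strictly interlaces $A_{k,i-1}$ for $1\le i\le k$.*

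Thus the conjecture holds. By Newton's inequalities, the coefficients of every $A_{k,i}$ are strictly log-concave, and hence unimodal. Theorem 1 is the case $m=1$, $\gamma=0$ of the next result.

**Theorem 2.** *Fix an integer $m\ge1$ and a real number $\gamma\in[0,1]$. For $k\ge1$ and $0\le i\le k$, put*
$$
p_{k,i}(n)=[z^i]\sum_{1\le j_1\le\dots\le j_k\le n}\ \prod_{l=1}^k j_l\,(j_l+\gamma)^{m-1}(j_l+\gamma+z).
$$
*Then*
$$
\sum_{n\ge0}p_{k,i}(n)\,t^n=\frac{t\,A^{m,\gamma}_{k,i}(t)}{(1-t)^{(m+2)k-i+1}},
$$
*where $A^{m,\gamma}_{k,i}$ is a polynomial with positive coefficients and only simple negative zeros. Moreover, $A^{m,\gamma}_{k,i}$ strictly interlaces $A^{m,\gamma}_{k,i-1}$ for $1\le i\le k$.*

**Corollary 3.** *For $k\ge1$, $0\le i\le k$ and $\gamma\in[0,1]$, both*
$$
\Bigl(\partial_z^{\,i}\,\mathrm{JS}(n+k,n;z)\big|_{z=\gamma}\Bigr)_{n\ge0}
\qquad\text{and}\qquad
\Bigl(\partial_z^{\,i}\,\mathrm{Jc}(n+k,n;z)\big|_{z=-\gamma}\Bigr)_{n\ge0}
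$$
*are Pólya frequency sequences.*

The case $i=0$ is due to Lin and Zeng. Their result also covers $-1\le\gamma<0$, which we do not treat.

We also show that the common-interleaver approach of [8] cannot give the full conjecture.

**Proposition 4.** *Fix $i\ge6$. For all sufficiently large $k$, some nonnegative combination of the polynomials $A_{k,S}$ with $|S|=i$ has a nonreal zero.*

### Method

We obtain $A_{k,i}$ from the coefficient of $z^i$ in a product of noncommuting differential operators. We then prove a statement about this coefficient as an operator, valid for a whole class of inputs. This lets us expand the product from either end. The two expansions give complementary bounds on the zeros, and together they close the induction.

Several ingredients are standard: the passage to polynomials with zeros in a bounded interval (see [1, 2]), and the Hermite–Biehler description of interlacing by arguments in the upper half-plane. The monotonicity of a single first-order operator is a form of V. Markov's classical lemma on zeros of derivatives. Related first-order operators are used in the recent preprints [7, 9]. The proof of Theorem 2 below is self-contained.

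## 2. Operator formulation

Fix $m\ge1$ and $\gamma\in[0,1]$. We work with polynomials in $y=1/(1-t)$, and **$x$ always denotes $y-1$**. Define operators on $\mathbb R[y]$ by
$$
\theta=t\frac{d}{dt}=xy\frac{d}{dy},\qquad \phi=\theta+\gamma,\qquad P=y\,\theta\,\phi^{m-1}.
$$
Products of operators are compositions, and $x$ and $y$ act by multiplication. The operators $\theta$ and $\phi$ commute.

Define operators $V_{k,i}$ by
$$
(\phi+z)\,P\,(\phi+z)\,P\cdots P\,(\phi+z)=\sum_{i=0}^k z^i\,V_{k,i},
\tag{1}
$$
where the left side has $k$ factors $\phi+z$ and $k-1$ factors $P$. Put $V_{k,-1}=V_{k,k+1}=0$. Expanding (1) from the left and from the right gives
$$
V_{k+1,i}=\phi P\,V_{k,i}+P\,V_{k,i-1}=V_{k,i}\,P\phi+V_{k,i-1}\,P.
\tag{2}
$$

On nonconstant polynomials, $\phi$ raises the degree by $1$ and $P$ raises it by $m+1$. Both preserve the sign of the leading coefficient. Hence $V_{k,i}$ raises the degree by exactly $(k-1)(m+1)+k-i$. In particular, for $1\le i\le k$, all four summands in (2) raise the degree by the same amount.

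Let $h_k(n)=\sum_i p_{k,i}(n)z^i$, with $h_0(n)=1$. For $k\ge1$ we have $h_k(0)=0$ and
$$
h_k(n)-h_k(n-1)=n(n+\gamma)^{m-1}(n+\gamma+z)\,h_{k-1}(n)\qquad(n\ge1).
$$
So $\sum_n h_k(n)t^n$ is obtained by applying $P(\phi+z)$ to $\sum_n h_{k-1}(n)t^n$. Since $\sum_n h_0(n)t^n=y$, we get
$$
G_{k,i}:=\sum_{n\ge0}p_{k,i}(n)\,t^n=P\,V_{k,i}(y).
\tag{3}
$$
This is a polynomial in $y$ of degree $(m+2)k-i+1$.

## 3. An order on polynomials with zeros in $[0,1]$

Let $\mathcal C$ be the set of polynomials
$$
F=c\prod_{j=1}^d(y-r_j),\qquad c>0,\quad d\ge1,\quad 1\ge r_1\ge\dots\ge r_d=0.
$$
Write $r_j(F)=r_j$. For $y$ in the open upper half-plane $\mathbb H$, put
$$
\alpha_F(y)=\sum_{j=1}^d\operatorname{Arg}(y-r_j),
$$
where $\operatorname{Arg}$ is the principal argument. This is a continuous argument of $F$ on $\mathbb H$. For $F,G\in\mathcal C$, write
$$
F\preceq G\quad\text{if}\quad\alpha_F\le\alpha_G\ \text{ on }\mathbb H.
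$$
Unlike interlacing, this relation is transitive. It has a simple description:
$$
F\preceq G\iff \deg F\le\deg G\ \text{ and }\ r_j(F)\le r_j(G)\text{ for all }j\le\deg F.
\tag{4}
$$
The implication $\Leftarrow$ holds because $\operatorname{Arg}(y-r)$ is positive and increasing in $r$. For $\Rightarrow$, let $y$ tend to a real point $c$ that is not a zero of $FG$. Then $\alpha_F(y)/\pi$ tends to the number of zeros of $F$ greater than $c$, and likewise for $G$.

Call a linear operator on $\mathbb R[y]$ *monotone* if it maps $\mathcal C$ into $\mathcal C$ and preserves $\preceq$. Compositions of monotone operators are monotone. Multiplication by $x$ or by $y$ is monotone, and $F\preceq yF\preceq xF$ for all $F\in\mathcal C$.

**Lemma 5 (sums).** *Let $L,K,F_1,\dots,F_s\in\mathcal C$. Suppose that the $F_j$ have the same degree and that*
$$
L\preceq F_j\preceq K\preceq xL\qquad(1\le j\le s).
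$$
*Then every nonzero nonnegative combination $S$ of the $F_j$ lies in $\mathcal C$ and satisfies $L\preceq S\preceq K$.*

*Proof.* Fix $y\in\mathbb H$ and put $\omega=\alpha_K(y)-\alpha_L(y)$. Then $0\le\omega\le\operatorname{Arg}(y-1)<\pi$. Each $F_j(y)/L(y)$ lies in the convex cone $\{w\ne0:0\le\operatorname{Arg}w\le\omega\}$, and therefore so does $S(y)/L(y)$.

Thus the real polynomial $S$ has no zero in $\mathbb H$, so all its zeros are real. The $F_j$ are positive on $(1,\infty)$, have a common nonzero sign on $(-\infty,0)$, and vanish at $0$. Hence $S\in\mathcal C$.

Both $\alpha_S-\alpha_L$ and $\operatorname{Arg}(S/L)$ are continuous arguments of $S/L$ on $\mathbb H$, and both tend to $0$ as $y\to2$. They therefore coincide, which gives $0\le\alpha_S-\alpha_L\le\alpha_K-\alpha_L$. ∎

**Lemma 6 (a test for monotonicity).** *Let $U$ be a linear operator that maps $\mathcal C$ into $\mathcal C$ and raises the degree of every element of $\mathcal C$ by the same amount. Suppose that*
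$$
U(yF)\preceq x\,UF\qquad\text{and}\qquad UF\preceq U(xF)\qquad\text{for all }F\in\mathcal C.
$$
*Then $U$ is monotone.*

*Proof.* Fix $F\in\mathcal C$ and $\zeta\in\mathbb H$. For $r\in[0,1]$ put
$$
\beta(r)=\alpha_{U((y-r)F)}(\zeta)-\alpha_{UF}(\zeta),\qquad R=\frac{(U(yF))(\zeta)}{(UF)(\zeta)}.
$$
The polynomial $U((y-r)F)=U(yF)-r\,UF$ lies in $\mathcal C$ and has degree independent of $r$, so its zeros vary continuously with $r$. Hence $\beta(r)$ is a continuous argument of the nonzero number $R-r$. The hypotheses give $\beta(0)<\pi$ and $\beta(1)\ge0$.

If $R$ is real, then $\beta$ is a constant integer multiple of $\pi$, so $\beta=0$. Otherwise $\beta$ stays in a single interval $(\ell\pi,(\ell+1)\pi)$ with $\ell\in\mathbb Z$, and the two inequalities force $\ell=0$. In that case $R\in\mathbb H$ and $\beta(r)=\operatorname{Arg}(R-r)$.

In both cases $\beta$ is nonnegative and nondecreasing. Since $\zeta$ was arbitrary,
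$$
UF\preceq U((y-r)F)\preceq U((y-s)F)\qquad(F\in\mathcal C,\ 0\le r\le s\le1).
\tag{5}
$$

Now let $F\preceq G$. By (4), we can turn $F$ into a positive multiple of $G$ by first multiplying by $y$ until the degrees agree, and then moving zeros to the right one at a time. The last zero, which is $0$, never moves. So the cofactor of the moving zero always lies in $\mathcal C$, and (5) applies at every step. Hence $UF\preceq UG$. ∎

**Lemma 7.** *The operators $\phi$, $\theta$ and $P$ are monotone. For every $F\in\mathcal C$,*
$$
F\preceq yF\preceq\phi F\preceq\theta F\preceq xF,
\tag{6}
$$
$$
P\phi F\preceq\phi PF,
\tag{7}
$$
$$
\phi^mF\preceq PF\preceq\phi^m(xF).
\tag{8}
$$

*Proof.* Let $F$ have zeros $r_1\ge\dots\ge r_d=0$. Since $y-x=1$,
$$
\phi F=\gamma\,yF+(1-\gamma)\,xF+\sum_{j<d}\frac{xyF}{y-r_j}.
$$
The polynomials $yF$, $xF$ and $xyF/(y-r_j)$ lie in $\mathcal C$ and have degree $d+1$. They lie between $yF$ and $xF$, because $\operatorname{Arg}y\le\operatorname{Arg}(y-r_j)\le\operatorname{Arg}x$ on $\mathbb H$. Lemma 5, with $L=yF$ and $K=xF$, gives $\phi F\in\mathcal C$ and $yF\preceq\phi F\preceq xF$. The same holds for $\theta$, which is the case $\gamma=0$.

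It follows that $\alpha_{\theta F}-\alpha_F$ and $\alpha_{\phi F}-\alpha_F$ take values in $(0,\pi)$. They are therefore the principal arguments of $\theta F/F$ and $\theta F/F+\gamma$. Adding $\gamma\ge0$ to a point of $\mathbb H$ does not increase its argument, so $\phi F\preceq\theta F$. This proves (6).

By (6), we have $\phi(yF)\preceq xyF\preceq x\,\phi F$ and $\phi F\preceq xF\preceq\phi(xF)$. So $\phi$ is monotone by Lemma 6. The same holds for $\theta$, and hence for $P$.

The product rule gives $\phi(yF)=y\phi F+xyF$. The two summands have equal degree, and $y\phi F\preceq xyF\preceq xy\,\phi F$ by (6). Lemma 5 yields
$$
y\,\phi F\preceq\phi(yF).
\tag{9}
$$
Applying (9) to $\theta\phi^{m-1}F$ gives (7).

Finally, (6) gives $\phi^mF\preceq\theta\phi^{m-1}F\preceq PF$. Using (9) $m-1$ times and then (6) twice, we get
$$
PF=y\,\phi^{m-1}\theta F\preceq\phi^{m-1}(y\,\theta F)\preceq\phi^{m-1}(yxF)\preceq\phi^m(xF).
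$$
This proves (8). ∎

## 4. The main induction

**Theorem 8.** *For every $k\ge1$ the following hold.*

(a) *The operator $V_{k,i}$ is monotone for $0\le i\le k$. In particular, it maps $\mathcal C$ into $\mathcal C$.*

(b) *For $1\le i\le k$ and every $F\in\mathcal C$,*
$$
V_{k,i}\,\phi F\ \preceq\ V_{k,i-1}F\ \preceq\ \phi\,V_{k,i}F.
$$

*Proof.* For $k=1$, we have $V_{1,0}=\phi$ and $V_{1,1}$ is the identity, so both statements hold.

Assume (a) and (b) for $k$, and write $V_i=V_{k,i}$ and $W_i=V_{k+1,i}$. Throughout, $F$ is an arbitrary element of $\mathcal C$. We freely use the monotonicity of $x$, $\phi$, $P$ and the $V_i$.

**Step 0: consequences of the hypothesis.** By (a), (b) and (6), for $1\le i\le k$,
$$
V_iF\preceq V_i(yF)\preceq V_i\phi F\preceq V_{i-1}F\preceq\phi V_iF\preceq xV_iF.
\tag{10}
$$
In particular, $V_j\phi F\preceq\phi V_jF$ for $1\le j\le k$. This also holds for $j=0$, since (7) gives
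$$
V_0\phi F=\phi(P\phi)^{k-1}\phi F\preceq\phi(\phi P)^{k-1}\phi F=\phi V_0F.
$$
Iterating, we obtain
$$
V_j\phi^mF\preceq\phi^mV_jF\qquad(0\le j\le k).
\tag{11}
$$

**Step 1: two pairs of bounds for $W_i$.** Let $1\le i\le k$. By (10), (7), (6) and (10), in that order,
$$
PV_{i-1}F\preceq P\phi V_iF\preceq\phi PV_iF\preceq xPV_iF\preceq xPV_{i-1}F.
$$
So Lemma 5 applies to the first expansion in (2), with $L=PV_{i-1}F$ and $K=\phi PV_iF$. It shows that $W_iF\in\mathcal C$ and
$$
PV_{i-1}F\ \preceq\ W_iF\ \preceq\ \phi PV_iF.
\tag{L}
$$

Similarly, by (7), then (10) applied to $PF$, and then (6),
$$
V_iP\phi F\preceq V_i\phi PF\preceq V_{i-1}PF\preceq xV_iPF\preceq xV_iP\phi F.
$$
So Lemma 5 applies to the second expansion in (2), with $L=V_iP\phi F$ and $K=V_{i-1}PF$. It gives
$$
V_iP\phi F\ \preceq\ W_iF\ \preceq\ V_{i-1}PF.
\tag{R}
$$

For the two extreme indices, (2) reads
$$
W_0=\phi PV_0=V_0P\phi,\qquad W_{k+1}=PV_k=V_kP.
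$$
Thus $W_0$ and $W_{k+1}$ are monotone. For $i=0$ and $i=k+1$, those inequalities in (L) and (R) that do not involve $V_{-1}$ or $V_{k+1}$ hold as equalities.

**Step 2: statement (b) for $k+1$.** Let $1\le i\le k+1$. Using (R) twice and then (L) twice, we get
$$
W_i\phi F\ \preceq\ V_{i-1}P\phi F\ \preceq\ W_{i-1}F\ \preceq\ \phi PV_{i-1}F\ \preceq\ \phi W_iF.
$$

**Step 3: statement (a) for $k+1$.** It remains to treat $1\le i\le k$. We check the two inequalities of Lemma 6. By (L), (10), (L) and (6),
$$
W_i(yF)\preceq\phi PV_i(yF)\preceq\phi PV_{i-1}F\preceq\phi W_iF\preceq xW_iF.
$$
By (R), (8), (11), (8) and (L),
$$
W_iF\preceq V_{i-1}PF\preceq V_{i-1}\phi^m(xF)\preceq\phi^mV_{i-1}(xF)\preceq PV_{i-1}(xF)\preceq W_i(xF).
$$
By Step 1, $W_i$ maps $\mathcal C$ into $\mathcal C$, and by Section 2 it raises degrees by a fixed amount. So $W_i$ is monotone by Lemma 6. This completes the induction. ∎

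Since $y\in\mathcal C$, Theorem 8(a) and (3) show that all zeros of $G_{k,i}$ lie in $0\le y\le1$. This already proves the conjecture. We now prove the strict statements.

## 5. Simple zeros and strict interlacing

Call a polynomial in $y$ *simple* if its zeros in the open interval $(0,1)$ are simple.

**Lemma 9.** *Let $F\in\mathcal C$ be simple. Then $\phi F$ and $\theta F$ are simple. Suppose also that $G\in\mathcal C$ satisfies $\deg G=\deg F+1$ and $F\preceq G\preceq xF$. Then $\phi F+G$ is simple, and $F'$ and $G'$ have no common zero in $(0,1)$.*

*Proof.* For any such $G$, the rational function $R=G/F$ is nonconstant and has argument in $[0,\pi)$ on $\mathbb H$. By the open mapping theorem it maps $\mathbb H$ into $\mathbb H$. Its local expansion at a real point $c$ then shows that either $R$ is regular at $c$ with $R'(c)>0$, or $R$ has a simple pole at $c$ with negative residue. By (6), the same applies to $\phi F/F$.

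Let $S$ be $\phi F$ or $\phi F+G$, and let $c\in(0,1)$.

- If $F(c)=0$, then $\phi F/F$ has residue $c(c-1)<0$ at $c$, and $G/F$ has residue at most $0$ there. So $S/F$ has a pole at the simple zero $c$ of $F$, which means $S(c)\ne0$.
- If $F(c)\ne0$, then $(S/F)'(c)>0$, so $c$ is not a multiple zero of $S$.

Hence $S$ is simple. Taking $\gamma=0$ covers $\theta F$.

Finally, suppose that $F'(c)=G'(c)=0$ with $c\in(0,1)$. Since $F$ is simple, $F(c)\ne0$. Then $R'(c)=0$, a contradiction. ∎

**Proof of Theorems 1 and 2.** Put $E_{k,i}=V_{k,i}(y)$ and $B_{k,i}=\phi^{m-1}E_{k,i}$. By (2) and (3),
$$
G_{k,i}=PE_{k,i}=y\,\theta B_{k,i}=xy^2B_{k,i}',\qquad E_{k+1,i}=\phi G_{k,i}+G_{k,i-1},
\tag{12}
$$
where $G_{k,-1}=G_{k,k+1}=0$. For $0\le i\le k$, the polynomials $E_{k,i}$, $B_{k,i}$ and $G_{k,i}$ lie in $\mathcal C$.

For $1\le i\le k$, (10) with $F=y$ gives $E_{k,i}\preceq E_{k,i-1}\preceq\phi E_{k,i}$. Apply $\phi^{m-1}$ or $P$ to this chain, and use (6) and (7). We obtain
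$$
B_{k,i}\preceq B_{k,i-1}\preceq xB_{k,i},\qquad G_{k,i}\preceq G_{k,i-1}\preceq xG_{k,i}.
\tag{13}
$$
In both chains, passing from $i$ to $i-1$ raises the degree by one.

*Simplicity.* The polynomials $E_{1,1}=y$ and $E_{1,0}=y(y-1+\gamma)$ are simple. Suppose that $E_{k,i}$ is simple for every $i$. By Lemma 9, so are all $B_{k,i}$ and $G_{k,i}$. By (12), (13) and Lemma 9, so are all $E_{k+1,i}$. By induction, all these polynomials are simple.

*No common zeros.* By (13) and Lemma 9, $B_{k,i}'$ and $B_{k,i-1}'$ have no common zero in $(0,1)$. By (12), neither do $G_{k,i}$ and $G_{k,i-1}$.

*Return to the variable $t$.* Write $G_{k,i}=c\prod_{j=1}^N(y-r_j)$, where $N=(m+2)k-i+1$. Then
$$
t\,A^{m,\gamma}_{k,i}(t)=(1-t)^NG_{k,i}=c\prod_{j=1}^N(1-r_j+r_jt).
$$
Since $p_{k,i}(0)=0$ and $p_{k,i}(1)>0$, exactly one $r_j$ equals $1$, and it accounts for the factor $t$. Each $r_j=0$ contributes the factor $1$. So $A^{m,\gamma}_{k,i}$ has positive coefficients, and its zeros are the numbers $1-1/r_j$ with $0<r_j<1$. These are negative and simple.

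By (4) and (13),
$$
1>r_2(G_{k,i-1})\ge r_2(G_{k,i})\ge r_3(G_{k,i-1})\ge r_3(G_{k,i})\ge\cdots.
$$
As there are no common zeros in $(0,1)$, this chain decreases strictly until it reaches $0$. The map $r\mapsto1-1/r$ is increasing, so $A^{m,\gamma}_{k,i}$ strictly interlaces $A^{m,\gamma}_{k,i-1}$. This proves Theorem 2.

Theorem 1 follows because $A_{k,i}=A^{1,0}_{k,i}$ has degree $2k-i-1$. ∎

**Proof of Corollary 3.** By Theorem 2 with $m=1$, the first sequence has generating function
$$
i!\,\frac{t\,A^{1,\gamma}_{k,i}(t)}{(1-t)^{3k-i+1}}.
$$
For the second sequence, put $J_k(t;z)=\sum_{n\ge0}\mathrm{JS}(n+k,n;z)t^n$. We use the reciprocity of rational functions [6, Lemma 2.4]
$$
\sum_{n\ge k}\mathrm{Jc}(n,n-k;z)\,t^n=(-1)^{k+1}J_k(1/t;-z).
$$
It shows that the second sequence has generating function
$$
i!\,\frac{t^{2k-i}A^{1,\gamma}_{k,i}(1/t)}{(1-t)^{3k-i+1}}.
$$
Each of these two series is a positive constant times a product of factors $t$, $1+\rho t$ with $\rho>0$, and $1/(1-t)$. The Toeplitz matrix of each such factor has only nonnegative minors. By the Cauchy–Binet formula, so does the Toeplitz matrix of the product. ∎

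## 6. Arbitrary nonnegative weights

**Proof of Proposition 4.** For a polynomial $f$ with only negative zeros $a_1\ge a_2\ge\cdots$, put
$$
\mu(f)=1+\frac{f'(1)}{f(1)}=1+\sum_j\frac1{1-a_j}.
$$
Let $g$ be a second such polynomial of the same degree, with zeros $b_1\ge b_2\ge\cdots$, and assume both leading coefficients are positive. If all nonzero nonnegative combinations of $f$ and $g$ are real-rooted, then $f$ and $g$ have a common interleaver [3, 3.6]. Hence $a_j\ge b_{j+1}$ and $b_j\ge a_{j+1}$ for all $j$. The map $a\mapsto1/(1-a)$ is increasing and takes $(-\infty,0)$ into $(0,1)$, so
$$
|\mu(f)-\mu(g)|<1.
\tag{14}
$$
We exhibit two polynomials $A_{k,S}$ that violate (14).

Let $D_Lf=(1+Lt)f+t(1-t)f'$. We use the insertion recurrences of [8, Section 4]. Suppose the permutations of order $k-1$ have length $L$. Passing to order $k$ applies $D_L$ to their descent polynomial if $k\in S$, and the new length is $L+2$. It applies $D_{L+1}D_L$ if $k\notin S$, and the new length is $L+3$.

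Direct differentiation gives $\mu(D_Lf)=1+\frac{L}{L+1}\mu(f)$. Put $e=\mu-\frac25L-\frac3{10}$, where $L$ is the current length. The two kinds of step act on $e$ by
$$
e\mapsto\frac{L}{L+1}\,e-\frac15+\frac1{10(L+1)}\quad(k\in S),
\qquad
e\mapsto\frac{L}{L+2}\,e\quad(k\notin S).
$$

Fix $i$ and let $k\to\infty$.

- For $S=\{1,\dots,i\}$ we get $e\to0$, because the product of $L/(L+2)$ along an arithmetic progression tends to $0$.
- For $S'=\{k-i+1,\dots,k\}$ we start from $A_{1,\varnothing}=1+t$, which has $L=3$ and $e=0$. Thus $e$ stays $0$ until the last $i$ steps, and $e\to-i/5$.

The polynomials $A_{k,S}$ and $A_{k,S'}$ have only negative zeros and the same degree $2k-i-1$. They count permutations of the same length. Therefore
$$
\mu(A_{k,S})-\mu(A_{k,S'})\longrightarrow i/5.
$$
For $i\ge6$ and large $k$, this violates (14). ∎
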